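\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Short proofs of linear average-case complexity]{Short proofs of linear average-case complexity\\ in free products and matrix groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olshanskii and Shpilrain showed that a number of algorithmic problems in groups take only linear time on average. We give a short elementary proof of their theorem on free products: if two nontrivial finitely generated groups have polynomial-time word problems, then normal forms in their free product can be computed in linear average time. The same estimate yields their average-case result on subgroup membership. We also give a short proof of their theorem on polycyclic groups, which works for all finitely generated groups of rational matrices and uses no structure theory of such groups.
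\end{abstract}

\maketitle

\section{Introduction}

The average-case complexity of decision problems in groups was first studied in \cite{KMSS}, where linear bounds were derived from non-amenability. Olshanskii and Shpilrain \cite{OS} obtained linear bounds for further classes of groups, among them free products and polycyclic groups. Bassino, Jug\'e, Nicaud and Weil \cite{BJNW} then extended the result on polycyclic groups to all finitely generated groups of matrices over $\Q$. The purpose of this paper is to prove these theorems more simply.

Our conventions are those of \cite{OS}. An \emph{alphabet} $X$ of a group consists of finitely many generators and their formal inverses, and $W_n$ is the set of all words of length $n$ over $X$, reduced or not. Algorithms are multitape Turing machines. If an algorithm makes $T(w)$ steps on input $w$, its \emph{average-case complexity} is
\[
\frac{1}{|W_n|}\sum_{w\in W_n}T(w).
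\]
This is the expectation $\E\,T(w)$ for a \emph{random word} $w$ of length $n$, that is, a word whose letters are chosen from $X$ independently and uniformly.

We prove that the average-case complexity is $O(n)$ for the following problems.

\begin{itemize}
\item[1.] Computing normal forms, and hence the word problem, in a free product of nontrivial finitely generated groups with polynomial-time word problems. This is Theorem 6 of \cite{OS}. It has the most involved proof in that paper and is our main subject. See Section \ref{free}.
\medskip

\item[2.] Membership in a finitely generated subgroup of such a free product, when the corresponding problems in the factors take polynomial time. This is Theorem 7(c) of \cite{OS}. See Section \ref{membership}.
\medskip

\item[3.] The word problem in a finitely generated group of matrices over $\Q$ \cite{BJNW}, and so in a polycyclic group, which is Theorem 3 of \cite{OS}. See Section \ref{matrices}.
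\end{itemize}

No result of \cite{OS} or \cite{BJNW} is used. We do not discuss the remaining theorems of \cite{OS}, such as those on the identity problem.

\subsection{Random subwords vs. stratification of inputs}

For free products we keep the algorithm of \cite{OS}, and also the idea that the running time is governed by subwords representing elements of a factor. The analysis in \cite{OS} takes five lemmas. It derives a bound $\exp(-c\sqrt k)$ on the density of such words of length $k$ from the non-amenability of the free product, counts the inputs containing many disjoint subwords of this kind, and splits $W_n$ into three strata.

Two observations replace all of this. First, the work done at the $i$th letter is controlled by a single subword ending at that letter. By linearity of expectation, one never needs to know how different subwords interact. Second, the syllables of a normal form can be given weights so that a random letter always increases the total weight on average. This bounds the density by $\exp(-ck)$ in a few lines.

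The exponential bound itself is not new: it follows from the theorem of Diekert, Myasnikov and Wei\ss\ \cite{DMW} on Schreier graphs of amalgamated products. The linear growth of syllable length was studied by Gilch \cite{Gilch}, and passing from a drift inequality to an exponential bound is a standard device, see \cite{Hajek}. Bounding the expected work per letter also appears, for braid groups, in \cite{GT}.

For matrix groups, both \cite{OS} and \cite{BJNW} apply one fast test and, if it is inconclusive, compute the product by divide and conquer. In \cite{OS} the test takes place in a virtually abelian quotient. This requires the existence of that quotient, Reidemeister--Schreier rewriting, and a theorem on return probabilities in polycyclic groups. In \cite{BJNW} the test is a computation modulo an integer depending on $n$ and on the growth of the group. Its analysis uses the theorems of Milnor, Wolf and Tits and the estimates of Hebisch and Saloff-Coste. (That paper also treats reduced words, which we do not. Its machine model allows constant-time access to arrays.)

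We keep divide and conquer from \cite{OS}. The modular test, and the use of its injectivity on short products, are due to \cite{BJNW}. Our change is to make a test at \emph{every} level of the recursion. The $O(k^{-1/2})$ bound on point probabilities that holds in all infinite groups is then sufficient.

\section{Normal forms and the word problem in free products}\label{free}

Let $A$ and $B$ be nontrivial finitely generated groups, with alphabets $X_A$ and $X_B$ whose letters represent nontrivial elements. As in \cite{OS}, the alphabet of $G=A\ast B$ is the disjoint union $X=X_A\cup X_B$. (For other alphabets, see Remark \ref{other}.)

A \emph{block} of a word is a maximal nonempty subword written entirely in $X_A$ or entirely in $X_B$. A word is in \emph{normal form} if none of its blocks represents $1$. By the normal form theorem \cite[Section IV.1]{LS}, the sequence of elements represented by the blocks then depends only on the element $g\in G$ represented by the word. These elements are the \emph{syllables} of $g$. In particular, the only normal form of $1$ is the empty word.

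\begin{theorem}\label{main}
If the word problems of $A$ and $B$ are solvable in polynomial time, then a normal form in $G=A\ast B$ can be computed with linear average-case complexity. In particular, the word problem in $G$ has linear average-case complexity.
\end{theorem}

Fix $d\ge1$ such that both word problems are solvable in time $O(n^d)$. Given $w=x_1\cdots x_n$, the algorithm $\mathcal A$ maintains a word, initially empty, and goes through the following stage for $i=1,\dots,n$.
\begin{quote}
Append $x_i$ to the current word, and let $u_i$ be the last block of the result. Test whether $u_i=1$ in the appropriate factor, and if so, erase $u_i$.
\end{quote}
By induction, the current word after stage $i$ is a normal form of $x_1\cdots x_i$. We store it on a tape with the head at its right end. Stage $i$, including copying $u_i$ to the work tapes and clearing them afterwards, then takes time $O(|u_i|^d)$.

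\begin{lemma}\label{rare}
If $|A|>2$, there is $\rho<1$ such that a random word of length $k$ represents an element of $A\cup B$ with probability at most $2\rho^k$.
\end{lemma}

\begin{proof}
Put $s=|X_A|$, $t=|X_B|$ and $m=s+t$. The letters of $X_A$ do not all represent the same element, since that element would generate $A$ and be its own inverse.

Give each $A$-syllable the weight $2t$ and each $B$-syllable the weight $2s-1$, and let $h(g)$ be the total weight of the syllables of $g$. Fix $g\in G$, and put $\Delta_x=h(gx)-h(g)$ for $x\in X$, so that $|\Delta_x|\le 2m$.

If $g$ ends with an $A$-syllable, then each letter of $X_B$ adds a syllable, at most $s-1$ letters of $X_A$ cancel one, and the other letters leave $h$ unchanged. Hence
\[
\sum_{x\in X}\Delta_x\ \ge\ t(2s-1)-(s-1)\cdot 2t\ =\ t.
\]
Otherwise, each letter of $X_A$ adds a syllable and each letter of $X_B$ at worst cancels a $B$-syllable, so
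\[
\sum_{x\in X}\Delta_x\ \ge\ s\cdot 2t-t(2s-1)\ =\ t.
\]
Let $\varepsilon=1/(8m^3)$. Since $t\ge 1$ and $e^{-z}\le 1-z+z^2$ for $|z|\le1$, in both cases
\[
\frac1m\sum_{x\in X}e^{-\varepsilon\Delta_x}\ \le\ 1-\frac{\varepsilon}{m}+4m^2\varepsilon^2\ =\ 1-\frac1{16m^4}\ =:\ \rho .
\]
By induction on $k$, a random word $v$ of length $k$ satisfies $\E\,e^{-\varepsilon h(v)}\le\rho^k$. On $A\cup B$ we have $h\le 2m$, so $e^{-\varepsilon h}\ge\frac12$ there. The lemma follows by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to show that
\begin{equation}\label{moment}
\E\,|u_i|^d\le C
\end{equation}
for a constant $C$ independent of $i$ and $n$. If $|A|=|B|=2$, then every block of length $2$ is erased as soon as it appears, so $|u_i|\le2$. By symmetry, we may therefore assume that $|A|>2$.

Let $j$ be the position in $w$ of the first letter of $u_i$; then $|u_i|\le i-j+1$. This letter is not erased between stage $j$ and the test at stage $i$. So the part of the current word to its left is still the normal form of $x_1\cdots x_{j-1}$ found before stage $j$. Thus $x_1\cdots x_{j-1}u_i=x_1\cdots x_i$ in $G$, and $x_j\cdots x_i$ represents the element $u_i\in A\cup B$. Consequently,
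\begin{equation}\label{window}
|u_i|^d\ \le\ \sum_{k=1}^{i}k^d\cdot\mathbf 1\bigl[\,x_{i-k+1}\cdots x_i\in A\cup B\,\bigr],
\end{equation}
where $\mathbf 1[\,\cdot\,]$ is the indicator of an event. For fixed $i$ and $k$, the subword $x_{i-k+1}\cdots x_i$ is a random word of length $k$. Taking expectations and applying Lemma \ref{rare}, we obtain \eqref{moment} with $C=2\sum_{k\ge1}k^d\rho^k$.
\end{proof}

The following two extensions are not needed in the rest of the paper.

\begin{remark}
One can replace $k^d$ throughout by any nondecreasing function $f(k)\ge k$ with $\sum_k f(k)\rho^k<\infty$. So Theorem \ref{main} remains true if the word problems of the factors are only solvable in time $e^{o(n)}$.
\end{remark}

\begin{remark}\label{other}
Theorem \ref{main} also holds for an arbitrary alphabet $Y$ of $G$. Replace each letter of the input $y_1\cdots y_n$ by a fixed word over $X$, of length at most $L$ say, and run $\mathcal A$. The case $|A|=|B|=2$ is unchanged. In all other cases, it is proved in \cite{DMW} that the Schreier graphs of $A$ and of $B$ in $G$ with respect to $Y$ are non-amenable. Equivalently, their $k$-step transition probabilities are uniformly $O(\lambda^k)$ for some $\lambda<1$.

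Let $F\subset G$ be the finite set represented by words of length at most $L$ over $X$. A random word of length $k$ over $Y$ then lies in $F(A\cup B)F$ with probability $O(\lambda^k)$. For each of the at most $L$ stages $i$ arising from a letter $y_l$, the argument for \eqref{window} gives
\[
|u_i|^d\le\sum_{k=1}^{l}(Lk)^d\cdot\mathbf 1\bigl[\,y_{l-k+1}\cdots y_l\in F(A\cup B)F\,\bigr],
\]
and the right-hand side again has bounded expectation.
\end{remark}

\section{Subgroup membership in free products}\label{membership}

We keep the notation of Section \ref{free}. As in \cite{OS}, the subgroup is fixed and the input is a single word.

\begin{theorem}\label{member}
Suppose that membership in each finitely generated subgroup of $A$ or of $B$ is decidable in polynomial time. Then membership in each finitely generated subgroup $H$ of $G=A\ast B$ has linear average-case complexity.
\end{theorem}

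We use a finite graph of Stallings type, as do \cite{KWM} and \cite{OS}. Taking it inside the Schreier graph makes folding unnecessary. Choose a finite nonempty set of words generating $H$. The vertices of $\Gamma$ are the cosets $Hp$, where $p$ runs over the prefixes of these words. There is an edge labeled $x\in X$ from $V$ to $Vx$ whenever both cosets are vertices. A path that starts at $V$ and has label $z$ ends at $Vz$, and the labels of closed paths at the vertex $H$ represent exactly the elements of $H$.

Let $A(V,V')\subseteq A$ be the set of elements represented by paths in $\Gamma$ from $V$ to $V'$ with all labels in $X_A$, and define $B(V,V')$ likewise.

\begin{lemma}\label{read}
A normal form with blocks $w_1,\dots,w_l$ represents an element of $H$ if and only if there are vertices $V_0,\dots,V_l$ such that $V_0=V_l=H$ and $w_j\in A(V_{j-1},V_j)\cup B(V_{j-1},V_j)$ for all $j$.
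\end{lemma}

\begin{proof}
If such vertices exist, then $V_j=V_{j-1}w_j$, so $Hw_1\cdots w_l=H$. Conversely, take a shortest closed path at $H$ whose label represents $w_1\cdots w_l$. No nonempty subpath has a label equal to $1$ in $G$, because such a subpath would be closed and could be removed. So the label of the path is in normal form, and its blocks represent $w_1,\dots,w_l$. Their endpoints are the required vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{member}]
The subgroup $A(V,V)$ is finitely generated, being an image of the fundamental group of a finite graph. A nonempty set $A(V,V')$ is a coset $A(V,V)z$ for a fixed word $z$ over $X_A$, so $u\in A(V,V')$ can be decided by testing whether $uz^{-1}\in A(V,V)$. The same holds for $B$. Since $\Gamma$ is finite, there is one $d\ge1$ such that all these tests take time $O(|u|^d)$, and so does the word problem (membership in the trivial subgroup) in each factor.

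Given $w$, compute a normal form $w_1\cdots w_l$ by the algorithm $\mathcal A$. Starting from $V_0=H$, look for the vertices $V_1,V_2,\dots$ of Lemma \ref{read} in turn, trying every vertex of $\Gamma$ at each step. At most one candidate for $V_j$ can succeed, namely $V_{j-1}w_j$. Accept if and only if all the vertices are found and $V_l=H$.

This search takes time $O(1+\sum_j|w_j|^d)$. Each $w_j$ is the block $u_i$, where $i$ is the position in $w$ of its last letter, and these positions are distinct. So the whole algorithm takes time $O(\sum_i|u_i|^d)$, whose expectation is $O(n)$ by \eqref{moment}.
\end{proof}

\section{The word problem in groups of rational matrices}\label{matrices}

We use the theorem of Sch\"onhage and Strassen \cite{SS} that a multitape Turing machine can multiply $k$-bit integers in time $O(k\log k\log\log k)$. The weaker bound $O(k^{4/3})$ is all we need.

The next lemma is well known. We include a proof by Kleitman's induction \cite{Kleitman}, in the form used for groups by Ju\v skevi\v cius and \v Semetulskis \cite{JS}.

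\begin{lemma}\label{spread}
Let $G$ be an infinite group with alphabet $X$. A random word of length $k$ represents a given element $g\in G$ with probability $O(k^{-1/2})$, uniformly in $g$.
\end{lemma}

\begin{proof}
Let $m=|X|$. Let $f_k(j)$ be the maximum, over $j$-element sets $S\subset G$, of the probability that a random word of length $k$ lies in $S$. Thus $f_k(0)=0$, and $f_0(j)=1$ for $j\ge1$.

Let $|S|=j\ge1$. The sets $Sx^{-1}$, $x\in X$, are not all equal. Otherwise $S$ would be invariant under right multiplication by all words of even length, and these represent a subgroup of index at most $2$, which is infinite. So we can move an element from one of these sets to another that does not contain it. This preserves the sum of their probabilities and makes their sizes $j-1$ and $j+1$. Conditioning on the last letter of the word therefore gives
\[
f_{k+1}(j)\ \le\ \Bigl(1-\frac2m\Bigr)f_k(j)+\frac1m f_k(j-1)+\frac1m f_k(j+1).
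\]

Consider the walk on $\Z$ that steps left or right with probability $1/m$ each and otherwise stays put. The probability that, starting from $j$, it avoids $0$ through time $k$ satisfies the same recursion with equality and has the same boundary values. By induction on $k$, it is at least $f_k(j)$. By the gambler's ruin formulas \cite[Chapter XIV]{Feller}, the walk from $1$ reaches an integer $R\ge1$ before $0$ with probability $1/R$, and the expected time to reach one of the two is $m(R-1)/2$. Markov's inequality now gives $f_k(1)\le 1/R+mR/(2k)$. Take $R=\lceil\sqrt k\,\rceil$.
\end{proof}

\begin{theorem}\label{linear}
For every finitely generated group $G\le GL_r(\Q)$ and every alphabet of $G$, the word problem has linear average-case complexity.
\end{theorem}

\begin{proof}
If $G$ is finite, a finite automaton solves the word problem, so let $G$ be infinite. Let $D$ be a common denominator of the entries of all the letters. To a word $u$, assign the block diagonal integer matrix
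\[
M(u)=D^{|u|}\begin{pmatrix}u&0\\0&1\end{pmatrix}.
\]
Then $M(uv)=M(u)M(v)$, and $u=1$ in $G$ if and only if $M(u)$ is scalar. Since $M(u)M(u^{-1})=D^{2|u|}I$, the matrix $M(u)$ is invertible modulo every integer coprime to $D$.

Fix a power of two $c$ so large that, for all $k=1,2,4,\dots$,
\begin{itemize}
\item[(a)] the entries of $M(u)$ have absolute value at most $2^{ck-1}$ whenever $|u|\le k$;
\item[(b)] the Fermat number $q_k=2^{ck}+1$ is coprime to $D$.
\end{itemize}
Condition (a) can be met because the entries grow at most exponentially. Condition (b) can be met because distinct Fermat numbers are coprime, so that only finitely many of them share a prime factor with $D$.

The algorithm works in rounds numbered $k=1,2,4,\dots$. At the start of round $k$, the input $w$ of length $n\ge1$ has been cut into consecutive pieces of length $k$ (the last may be shorter), and the matrices of the pieces are listed on a tape. If there is only one piece, we read off the answer. Otherwise:
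\begin{itemize}
\item[1.] Multiply the listed matrices from left to right modulo $q_k$. If the result is not scalar modulo $q_k$, stop and report that $w\ne1$.
\item[2.] Replace the listed matrices, in consecutive pairs, by their exact products, keeping an unpaired last matrix. Go to round $2k$.
\end{itemize}

The answer is always correct. Every round has $k<2n$ and consists of $O(n/k)$ additions, multiplications and reductions modulo $q_k$ of $O(k)$-bit integers. A reduction takes time $O(k)$, because $2^{ck}\equiv-1\pmod{q_k}$. Hence round $k$ takes time $O(nk^{1/3})$.

Round $2k$ is reached only if $k<n$ and $M(w)$ is scalar modulo $q_k$. The scalar must then be $D^n$, the last diagonal entry. Write $w=uv$ with $|u|=k$, and fix $v$. The condition becomes
\[
M(u)\equiv D^nM(v)^{-1}\pmod{q_k}.
\]
By (a), this leaves at most one possibility for the matrix $M(u)$, and so for the element of $G$ represented by $u$. As $u$ is independent of $v$, Lemma \ref{spread} shows that round $2k$ is reached with probability $O(k^{-1/2})$. The expected running time is therefore
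\[
O(n)+\sum_{k=1,2,4,\dots}O(k^{-1/2})\cdot O(nk^{1/3})\ =\ O\Bigl(n\sum_{i\ge0}2^{-i/6}\Bigr)\ =\ O(n).\qedhere
\]
\end{proof}

By the Auslander--Swan theorem \cite{Swan}, every polycyclic group embeds in $GL_r(\Z)$ for some $r$. This gives

\begin{corollary}
The word problem of every polycyclic group has linear average-case complexity.
\end{corollary}

\section{Open problems}

We close with two questions that the arguments above do not answer.

\begin{itemize}
\item[1.] For which amalgamated products does Theorem \ref{main} hold?

The analogue of Lemma \ref{rare} is provided by \cite{DMW}. However, rewriting an element of the amalgamated subgroup in the other alphabet can lengthen a block, so inequality \eqref{window} may fail.
\medskip

\item[2.] Is there an equally elementary proof of a linear average-case bound for finitely generated groups of matrices over an arbitrary field?

Over $\Q(z)$, a product of $k$ generators can occupy on the order of $k^2$ bits, and Lemma \ref{spread} no longer compensates for the cost of round $k$.
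\end{itemize}

\end{document}
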